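\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\Reg}{\mathcal{R}(k)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\newcommand{\heading}[1]{\bigskip\noindent{\large\textbf{#1}}\par\nopagebreak\medskip}

\title{Generic properties of Lagrangians:\\ a short proof of the Kupka-Smale theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Kupka-Smale theorem for Lagrangians perturbed by potentials. Given a convex and superlinear Lagrangian on a closed manifold and $k\in\R$, for a generic potential the energy level $k$ is regular, its periodic orbits are nondegenerate of all orders, and its heteroclinic intersections are transversal. The proof is the same on surfaces and in higher dimension. It uses one nonnegative potential for each orbit and one consequence of Sard's theorem, and it treats simple orbits, their iterates and orbits that retrace their own projection in the same way.
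\end{abstract}

\section{Introduction}

The aim of this paper is to give a short and complete proof of the Kupka-Smale Theorem for convex and superlinear Lagrangians, with genericity understood in the sense of Ma\~n\'e~\cite{Mane}. The theorem was stated for surfaces by Oliveira~\cite{Oli}. It says that adding a generic potential makes a prescribed energy level regular, its periodic orbits nondegenerate of all orders, and its heteroclinic intersections transversal. We prove it in every dimension $n\ge2$.

The model for this result is the Bumpy Metrics Theorem of Abraham and Anosov~\cite{Anos}. Oliveira followed Anosov's scheme, which combines parametric transversality, a perturbation lemma that prescribes the linearized Poincar\'e map, and an induction on the period to deal with iterates. Rifford and Ruggiero~\cite{RR} extended the perturbation lemma to all dimensions by control theory, using a normal form that was later corrected by Aslani and Bernard~\cite{AB1}.

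These arguments need an arc that the projected orbit traverses only once in each period, as was pointed out in~\cite{AB2}. There is no such arc for a \emph{round trip} orbit, which goes back and forth along one path. Bernard~\cite{Ber} completed the proof of nondegeneracy with a separate study of these orbits, some thirty pages long, which is added to the earlier results for the other orbits. His is the only complete proof of nondegeneracy that we know. For heteroclinic intersections, \cite{Oli} follows Contreras and Paternain~\cite{CP}: the unstable manifold is deformed and the stable one is regarded as unaffected. This requires a further argument when the projected orbit returns to the support of the perturbation, and we know of no published treatment of that case.

Our proof has two steps. First, given an orbit of $L+f$, we take a potential $h\ge0$ that vanishes on its projection and grows quadratically across one small arc. The orbit survives for all the potentials $f+\lambda h$. Every passage through the arc changes the linearized flow with the same sign, so the number and the directions of the passages do not matter, and the degeneracy of this orbit disappears. Second, we must control the nearby orbits. The usual tool, parametric transversality, has a surjectivity hypothesis that can fail at iterates and at round trips. The Crossing Lemma (Lemma~\ref{crossing}) dispenses with that hypothesis: on every nearby line parallel to $h$, those solutions of maximal degeneracy to which Sard's theorem does not apply are isolated. The same two steps handle periodic and heteroclinic orbits. We need no normal form, control theory, induction on the period or classification of projected orbits.

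Several ingredients are borrowed. White~\cite{Wh} used a nonnegative perturbation vanishing on a minimal submanifold to remove Jacobi fields on its multiple covers; he controls nearby solutions by a manifold structure theorem, which the Crossing Lemma replaces here. The quadratic form in Lemma~\ref{perturbation} is a crossing form in the sense of Robbin and Salamon~\cite{RS}. When the kernel is a line, the hypotheses of the Crossing Lemma are those of the bifurcation theorem of Crandall and Rabinowitz~\cite{CR}, and its proof starts with the usual Lyapunov-Schmidt reduction. The new point is that these hypotheses alone imply genericity.

The papers \cite{RR,Ber} also give information on Poincar\'e maps that goes beyond the Kupka-Smale Theorem, such as the generic absence of double eigenvalues. We do not reprove it. Apart from basic calculus and differential equations, we use only Sard's theorem and the local stable manifold theorem.

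\section{The Kupka-Smale Theorem}

Let $M$ be a closed smooth manifold of dimension $n\ge 2$. Let $L:TM\to\R$ be smooth, convex ($L_{vv}$ is positive definite) and fiberwise superlinear, with energy $E_L=L_v\cdot v-L$. The space of potentials $\Pot=C^\infty(M;\R)$ is a separable Fr\'echet space. A property is \emph{generic for $L$} if $L+f$ has it for all $f$ in a countable intersection of open and dense subsets of $\Pot$. Equivalently, the exceptional potentials form a \emph{meager} set, that is, a countable union of nowhere dense sets.

We work on the cotangent bundle $\pi:T^*M\to M$, with $\omega=\sum dx_i\wedge dp_i$. Let $H$ be the Hamiltonian of $L$; it is superlinear and $H_{pp}$ is positive definite. The Legendre transform conjugates the Euler-Lagrange flow of $L+f$ to the flow $\psi_f^t$ of the Hamiltonian vector field $X_f$ of $H_f=H-f\circ\pi$. Fix $k\in\R$. The energy level $k$ becomes the compact set $\E_f=H_f^{-1}(k)$. It is \emph{regular} if $dH_f$, or equivalently $X_f$, has no zero on it. In that case
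\begin{equation}\label{kernel}
\omega(X_f,\zeta)=0\qquad\text{for all }\zeta\in T\E_f .
\end{equation}

Suppose that $\E_f$ is regular, $\theta\in\E_f$ and $\psi_f^T(\theta)=\theta$, where $T>0$ need not be the minimal period. The \emph{nullity} of $(f,\theta,T)$ is the dimension of the space of fixed vectors of $d_\theta\psi_f^T$ acting on $T_\theta\E_f/\R X_f$. If $T$ is $m$ times the minimal period and $P$ is the Poincar\'e map in $\E_f$, the nullity is $\dim\ker((d_\theta P)^m-I)$. The orbit is \emph{nondegenerate of order $m$} when this number is zero. So it is nondegenerate of all orders exactly when no eigenvalue of $d_\theta P$ is a root of unity.

The orbit is \emph{hyperbolic} if $d_\theta P$ has no eigenvalue of modulus one. The stable and unstable manifolds $W^s(\gamma)$, $W^u(\gamma)$ of a hyperbolic orbit $\gamma$ are immersed submanifolds of $\E_f$, of dimension $n$ because $P$ is symplectic. A \emph{heteroclinic intersection} is a point $\theta\in W^u(\gamma_-)\cap W^s(\gamma_+)$, where $\gamma_\pm\subset\E_f$ are hyperbolic periodic orbits, possibly equal. It is \emph{transversal} if the two tangent spaces span $T_\theta\E_f$, that is, if their intersection is just $\R X_f$.

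\begin{theorem}[Kupka-Smale Theorem]\label{KS}
Let $M$ be a closed manifold of dimension $n\ge2$, let $L$ be a smooth, convex and superlinear Lagrangian on $M$, and let $k\in\R$. The following property is generic for $L$:
\begin{itemize}
\item[i)] the energy level $k$ is regular;
\item[ii)] every periodic orbit in this level is nondegenerate of all orders;
\item[iii)] every heteroclinic intersection in this level is transversal.
\end{itemize}
\end{theorem}

\section{Proofs of the main results}

Let $\Reg$ be the set of potentials $f$ for which $\E_f$ is regular.

\begin{lemma}[Regularity of the energy level]\label{regular}
The set $\Reg$ is open and dense in $\Pot$.
\end{lemma}

\begin{proof}
Let $f_j\to f$ and let $\theta_j\in\E_{f_j}$ be critical points of $H_{f_j}$. The numbers $H(\theta_j)$ are bounded, so a subsequence of $(\theta_j)$ converges to a critical point of $H_f$ in $\E_f$. This proves openness. For a constant $c$, we have $f+c\in\Reg$ exactly when $k+c$ is a regular value of $H_f$. By Sard's theorem this holds for almost every $c$.
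\end{proof}

\heading{The Crossing Lemma}

We call a map $\Phi(f,z)$, with $f\in\Pot$ and $z$ finite dimensional, \emph{smooth} if for each $h\in\Pot$ the map $\Phi(f+\lambda h,z)$ has partial derivatives of all orders in $(\lambda,z)$, and it and these derivatives are continuous in $(f,\lambda,z)$. The flow $\psi_f^t(\theta)$ is smooth in this sense, with $z=(t,\theta)$. Smoothness is preserved by composition in $z$ and by the implicit function theorem for finite dimensional unknowns.

The next lemma is proved in Section~\ref{proofcrossing}.

\begin{lemma}[Crossing Lemma]\label{crossing}
Let $\Phi$ be a smooth map from a neighborhood of $(f_0,z_0)$ in $\Pot\times\R^N$ to $\R^N$, and let $h\in\Pot$. Put
\[
A_\lambda=\partial_z\Phi(f_0+\lambda h,z_0),\qquad
A_0'=\tfrac{d}{d\lambda}A_\lambda\big|_{\lambda=0},\qquad
\nu=\dim\ker A_0 .
\]
Suppose that $\nu\ge1$ and that
\begin{itemize}
\item[a)] $\Phi(f_0+\lambda h,z_0)=0$ for all small $\lambda$;
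\item[b)] $A_0'\sigma\notin\im A_0$ for every nonzero $\sigma\in\ker A_0$.
\end{itemize}
Then $(f_0,z_0)$ has a neighborhood $\mathcal N$ such that the projection to $\Pot$ of
\[
\{(f,z)\in\mathcal N\mid \Phi(f,z)=0,\ \dim\ker\partial_z\Phi(f,z)=\nu\}
\]
is nowhere dense.
\end{lemma}

We pass from this local statement to global ones as follows. Any subset $Z$ of $\Pot\times T^*M\times\R$ is second countable, so each open cover of $Z$ has a countable subcover. Hence the projection of $Z$ to $\Pot$ is meager as soon as each point of $Z$ has a neighborhood in $Z$ with nowhere dense projection.

The maps $\Phi$ will be built from local sections. Given $f_1\in\Reg$ and $\theta_1\in\E_{f_1}$, choose coordinates $(\tau,e,z)\in\R\times\R\times\R^{2n-2}$ centered at $\theta_1$, with $e=H_{f_1}-k$ and $d\tau(X_{f_1})\neq0$. For $f$ near $f_1$, the \emph{section} $\Sigma_f=\E_f\cap\{\tau=0\}$ is, near $\theta_1$, transversal to $X_f$ in $\E_f$ and a graph over $z$, smooth in $(f,z)$. We use $z$ as the coordinate on $\Sigma_f$. An orbit segment of duration $T_0$ from one section to another, or to the same one, defines a \emph{transition map} $P_f(z)$: follow the flow for the unique time $T$ close to $T_0$ that leads to the second section. This map is smooth in $(f,z)$. Its differential agrees with $d\psi_f^T$ modulo $X_f$, so it preserves $\omega$ by~\eqref{kernel}.

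\heading{The Perturbation Lemma}

We first find an arc that is isolated from the rest of a projected orbit. It may be traversed many times.

\begin{lemma}\label{arc}
Let $C\subset M$ be the union of the images of finitely many smooth curves $c_1,\dots,c_r$ defined on compact intervals. Let $t_0$ be an interior time with $\dot c_1(t_0)\ne0$. Then there are times $t_1$ arbitrarily close to $t_0$ for which some chart $(x_1,y)\in\R\times\R^{n-1}$ centered at $c_1(t_1)$ meets $C$ exactly in the axis $\{y=0\}$.
\end{lemma}

\begin{proof}
Take a smooth $\rho:M\to\R$ with $(\rho\circ c_1)'(t_0)\neq0$. By Sard's theorem, after moving $t_0$ slightly, $\rho(c_1(t_0))$ is a regular value of every $\rho\circ c_i$ and is not attained at an endpoint. Let $I$ be a small open interval around this value. Then $C\cap\rho^{-1}(I)$ is the union of finitely many smooth arcs $g_j:I\to M$ with $\rho\circ g_j=\mathrm{id}$, where $g_1$ is a reparametrization of $c_1$ near $t_0$.

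Choose $b\in I$ so that the set $S(b)=\{j\mid g_j(b)=g_1(b)\}$ has the fewest elements. For $b'$ near $b$ we have $S(b')\subset S(b)$ by continuity, hence $S(b')=S(b)$. Thus each $g_j$ either coincides with $g_1$ near $b$ or misses a neighborhood of $g_1(b)$. So near $g_1(b)$ the set $C$ is the embedded arc $g_1$.
\end{proof}

At a critical point of $h\in\Pot$, we write $d^2h(\zeta,\zeta')$ for the Hessian of $h$ evaluated on $d\pi(\zeta)$ and $d\pi(\zeta')$.

\begin{lemma}[Perturbation Lemma]\label{perturbation}
Let $f\in\Reg$, let $\theta(t)$ be an orbit in $\E_f$, and put $x=\pi\circ\theta$. Assume one of the following:
\begin{itemize}
\item[(P)] $\theta$ has period $T>0$, not necessarily minimal, and $J=[0,T]$;
\item[(H)] $\theta$ is not periodic, tends to periodic orbits $\gamma_\pm$ as $t\to\pm\infty$, and $J=\R$.
\end{itemize}
Then there is a potential $h\ge0$ with $h\circ x\equiv0$ such that
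\begin{equation}\label{positive}
\int_J d^2h(\zeta(t),\zeta(t))\,dt>0
\end{equation}
whenever $\zeta(t)=d\psi_f^t\,\zeta(0)$ with $\zeta(0)\in T_{\theta(0)}\E_f\setminus\R X_f$. In case (H), $x(t)\notin\supp h$ for large $|t|$.
\end{lemma}

\begin{proof}
Since $\E_f$ contains no equilibrium, the velocity of a projected orbit cannot vanish on an interval.

\emph{Step 1. There is an interior time $t_1$ of $J$ with $\dot x(t_1)\ne0$, and a chart $(x_1,y)$ centered at $x(t_1)$ that meets $x(\R)$ exactly in the axis. In case (H), $x(t)$ is outside the chart for large $|t|$.}

In case (P) this is Lemma~\ref{arc}. In case (H), put $\Gamma=\pi(\gamma_-\cup\gamma_+)$ and suppose first that $x(\R)\subset\Gamma$. By Lemma~\ref{arc} there is $\theta_*\in\gamma_+$, with base point $q$ and velocity $w\neq0$, such that $\Gamma$ is the axis of a chart centered at $q$. The hypersurface $\{x_1=0\}$ of $T^*M$ is transversal to the flow at $\theta_*$, so it contains points $\theta(t_j)\to\theta_*$. As $x$ stays in $\Gamma$, we get $x(t_j)=q$ and $\dot x(t_j)=r_jw$ with $r_j\to1$. But
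\[
\tfrac{d}{dr}E_L(q,rw)=r\,L_{vv}(q,rw)(w,w)>0\qquad\text{for }r>0,
\]
and $\theta(t_j)$ and $\theta_*$ have the same energy. Hence $r_j=1$ and $\theta(t_j)=\theta_*$ for large $j$, which is impossible because $\theta$ is not periodic.

So there is $t_0$ with $x(t_0)\notin\Gamma$, and we may assume $\dot x(t_0)\ne0$. Some neighborhood $O$ of $x(t_0)$ is not visited by $x$ outside a bounded time interval $[-R,R]$. Apply Lemma~\ref{arc} to $x|_{[-R,R]}$ and take the chart inside $O$.

\emph{Step 2. The potential.} Put $h=\chi\,|y|^2$, where $\chi\ge0$ is smooth, compactly supported in the chart and positive at its center. Then $h\ge0$ and $h\circ x\equiv0$, so $dh=0$ and $d^2h\ge0$ along $x$. For $t$ near $t_1$ we have $d^2h(\zeta,\zeta)=2\chi\,|dy(d\pi\,\zeta)|^2$.

Suppose that the integral in~\eqref{positive} vanishes. Then near $t_1$ we have $d\pi\,\zeta(t)=a(t)\dot x(t)$ for a smooth function $a$. In canonical coordinates, write $\zeta-aX_f=(0,\eta)$. This vector is tangent to $\E_f$, so $H_p\cdot\eta=0$. Both $\zeta$ and $X_f$ solve the linearized Hamilton equations, whose first component therefore gives
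\[
0=H_{pp}\,\eta-\dot a\,H_p .
\]
Multiplying by $\eta$ we obtain $\eta\cdot H_{pp}\eta=0$, hence $\eta=0$. Thus $\zeta(t)\in\R X_f$ near $t_1$, and then for all $t$, contrary to the hypothesis.
\end{proof}

Let us record the effect of this potential. Since $h$ and $dh$ vanish along $x$, the curve $\theta$ is an orbit of energy $k$ for every potential $f+\lambda h$. At each point $\theta(t)$, the vector field $X$ and the tangent space to the energy level are independent of $\lambda$. If $\theta(t)$ lies in a section $\Sigma_f$, then for small $\lambda$ it lies in $\Sigma_{f+\lambda h}$, with the same coordinate $z$ and the same tangent space. We identify this tangent space with $\R^{2n-2}$ by $dz$. Differentiating $dh(x(t))=0$ also gives $d^2h(X,\cdot)=0$.

A \emph{$\lambda$-field} is a field $\zeta_\lambda(t)=d\psi^t_{f+\lambda h}\,\zeta_\lambda(0)$ along $\theta$ that is tangent to the energy level. In canonical coordinates, with $\zeta_\lambda=(\xi,\eta)$, its equation is the linearized equation of $H_f$ plus the term $(0,\lambda h_{xx}\xi)$. The linearized flow of $H_f$ preserves $\omega$. Hence, for a $0$-field $\zeta$ and a $\lambda$-field $\zeta_\lambda$,
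\begin{equation}\label{variation}
\frac{d}{dt}\,\omega(\zeta(t),\zeta_\lambda(t))=\lambda\,d^2h(\zeta(t),\zeta_\lambda(t)).
\end{equation}

\heading{The Nondegeneracy Lemma}

\begin{lemma}[Nondegeneracy Lemma]\label{nondegeneracy}
The potentials $f\in\Reg$ for which some periodic orbit in $\E_f$ is degenerate of some order form a meager set.
\end{lemma}

\begin{proof}
For $\nu\ge1$, let $Z_\nu$ be the set of triples $(f,\theta,T)$ with $f\in\Reg$, $\theta\in\E_f$, $T>0$, $\psi_f^T(\theta)=\theta$ and nullity $\nu$. The set in the statement is the union of the projections of the $Z_\nu$. So it is enough to find, for a given $(f_0,\theta_0,T_0)\in Z_\nu$, a neighborhood in $Z_\nu$ with nowhere dense projection.

Take a section $\Sigma_f$ centered at $\theta_0$, let $P_f$ be its transition map to itself in time close to $T_0$, and put
\[
\Phi(f,z)=P_f(z)-z .
\]
If $(f,\theta,T)\in Z_\nu$ is close to $(f_0,\theta_0,T_0)$, then the orbit of $\theta$ crosses $\Sigma_f$ at a point $z$ close to $0$, with $\Phi(f,z)=0$ and $\dim\ker\partial_z\Phi(f,z)=\nu$. It remains to check the hypotheses of the Crossing Lemma at $(f_0,0)$.

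Let $h$ be given by case (P) of Lemma~\ref{perturbation}. Hypothesis a) holds because the orbit survives. We have $A_\lambda=Q_\lambda-I$, where $Q_\lambda=d_0P_{f_0+\lambda h}$. Let $\sigma\neq0$ satisfy $Q_0\sigma=\sigma$. The linear form $\ell=\omega(\sigma,\cdot)$ vanishes on $\im A_0$, since
\[
\omega(\sigma,Q_0\sigma'-\sigma')=\omega(Q_0\sigma,Q_0\sigma')-\omega(\sigma,\sigma')=0 .
\]
Let $\zeta_\lambda$ be the $\lambda$-field with $\zeta_\lambda(0)=\sigma$. Then $Q_\lambda\sigma=\zeta_\lambda(T_0)$ modulo $X$, so \eqref{kernel} and \eqref{variation} give
\[
\ell(A_\lambda\sigma)=\omega(Q_0\sigma,Q_\lambda\sigma)
=\omega(\zeta_0(T_0),\zeta_\lambda(T_0))
=\lambda\int_0^{T_0}d^2h(\zeta_0,\zeta_\lambda)\,dt .
\]
Divide by $\lambda$ and let $\lambda\to0$. By~\eqref{positive} we get $\ell(A_0'\sigma)>0$, which proves b).
\end{proof}

\heading{Proof of the Kupka-Smale Theorem}

We use the local stable manifold theorem in the following standard form; see \cite[Ch.~6]{Irw} or \cite[Ch.~2]{PM}. The dependence on $f$ is the usual dependence on parameters of the fixed point of a contraction, which is how the discs are constructed in~\cite{Irw}.

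\begin{theorem}[Local stable manifold theorem]\label{stable}
Let $P_f$ be a smooth family of local diffeomorphisms of a Euclidean space, and let $0$ be a hyperbolic fixed point of $P_{f_1}$. There are an open neighborhood $\U$ of $f_1$ and a product $B$ of open balls around $0$ in the stable and unstable subspaces such that, for $f\in\U$:
\begin{itemize}
\item[i)] $P_f$ has exactly one fixed point in $B$, and it is hyperbolic;
\item[ii)] the points of $B$ whose forward iterates all lie in $B$ form a \emph{stable disc}, which is a graph over the stable ball, smooth jointly in $f$ and the point of the ball;
\item[iii)] under forward iteration, the points of this disc tend to the fixed point and its tangent vectors tend to zero.
\end{itemize}
The same holds for backward iterates and the \emph{unstable disc}.
\end{theorem}

We apply this to the Poincar\'e map of a hyperbolic orbit in $\E_{f_1}$, with $\U\subset\Reg$, and call the data $(\U,\Sigma_f,B)$ a \emph{box}. For each $f\in\U$ a box carries one hyperbolic orbit, whose invariant manifolds are swept out by the two discs under the flow.

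Countably many boxes carry all the hyperbolic orbits in $\E_f$, for all $f\in\Reg$. Indeed, the triples $(f,\theta,T)$ with $\theta\in\E_f$ hyperbolic of minimal period $T$ form a second countable space. By~i), a box built at one triple carries the orbits of all nearby triples.

\begin{lemma}[Transversality Lemma]\label{transversality}
The potentials $f\in\Reg$ for which some heteroclinic intersection in $\E_f$ is not transversal form a meager set.
\end{lemma}

\begin{proof}
It is enough to consider connections from the orbit $\gamma_-$ of one fixed box to the orbit $\gamma_+$ of another, possibly the same. Let $D_f^-$ be the unstable disc of the first box and $D_f^+$ the stable disc of the second. Let $\alpha_f^\pm$ be their parametrizations as graphs over balls of $\R^{n-1}$. For $\nu\ge1$, let $Z_\nu$ be the set of triples $(f,\theta,T)$ with $T>0$ and
\[
\theta\in D_f^-,\qquad \psi_f^T(\theta)\in D_f^+,\qquad
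\dim\big(T_\theta W^u(\gamma_-)\cap T_\theta W^s(\gamma_+)\big)=\nu+1 .
\]
Every nontransversal connection gives a point of some $Z_\nu$. Fix $(f_0,\theta_0,T_0)\in Z_\nu$. As before, we look for a neighborhood of it with nowhere dense projection.

Put $\theta(t)=\psi_{f_0}^t(\theta_0)$. This orbit is not periodic, because the invariant manifolds of a hyperbolic orbit are transversal along that orbit. Let $P_f$ be the transition map between the two sections along $\theta|_{[0,T_0]}$, and put
\[
\Phi(f,a,b)=P_f(\alpha_f^-(a))-\alpha_f^+(b)\in\R^{2n-2}.
\]
Let $a_0,b_0$ be the parameters of $\theta(0)$ and $\theta(T_0)$. At a zero of $\Phi$, the kernel of $\partial_{(a,b)}\Phi$ is isomorphic to $(TW^u(\gamma_-)\cap TW^s(\gamma_+))/\R X_f$. So each point of $Z_\nu$ close to $(f_0,\theta_0,T_0)$ gives a zero close to $(f_0,a_0,b_0)$ with a kernel of dimension $\nu$. It remains to check the hypotheses of the Crossing Lemma.

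Let $h$ be given by case (H) of Lemma~\ref{perturbation}, and put $f_\lambda=f_0+\lambda h$. For small $\lambda$, the orbit $\theta$ and its successive returns to the sections are unchanged. By Theorem~\ref{stable}~ii), we still have $\theta(0)\in D^-_{f_\lambda}$ and $\theta(T_0)\in D^+_{f_\lambda}$, with the same parameters $a_0,b_0$. This is hypothesis~a).

For $\sigma=(\sigma^-,\sigma^+)\in\R^{n-1}\times\R^{n-1}$, let $\zeta^\pm_\lambda$ be the $\lambda$-fields with
\[
\zeta_\lambda^-(0)=d_{a_0}\alpha^-_{f_\lambda}(\sigma^-),\qquad
\zeta_\lambda^+(T_0)=d_{b_0}\alpha^+_{f_\lambda}(\sigma^+).
\]
Then $A_\lambda\sigma=\zeta^-_\lambda(T_0)-\zeta_\lambda^+(T_0)$ modulo $X$. Fix a nonzero $\sigma_0\in\ker A_0$. Its two $0$-fields agree modulo $X$ and are not multiples of $X$. Call one of them $\zeta$, and put $\ell=\omega(\zeta(T_0),\cdot)$.

Let $\sigma$ be arbitrary. By Theorem~\ref{stable}~iii), both $\zeta$ and $\zeta^\pm_\lambda$ tend to zero modulo $X$ along the return times $t\to\pm\infty$. By~\eqref{kernel}, $\omega(\zeta,\zeta_\lambda^\pm)\to0$ along these times. Integrating~\eqref{variation} therefore gives
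\[
\ell(A_\lambda\sigma)=\lambda\int_{-\infty}^{T_0}d^2h(\zeta,\zeta^-_\lambda)\,dt
+\lambda\int_{T_0}^{+\infty}d^2h(\zeta,\zeta^+_\lambda)\,dt ,
\]
where the integrands vanish outside a fixed compact interval. Taking $\lambda=0$ shows that $\ell$ vanishes on $\im A_0$. Now take $\sigma=\sigma_0$, divide by $\lambda$ and let $\lambda\to0$. Since $d^2h(X,\cdot)=0$, we obtain
\[
\ell(A_0'\sigma_0)=\int_\R d^2h(\zeta,\zeta)\,dt>0
\]
by~\eqref{positive}. This proves b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{KS}]
The complement of $\Reg$ is nowhere dense by Lemma~\ref{regular}. Inside $\Reg$, properties ii) and iii) fail only on the meager sets of Lemmas~\ref{nondegeneracy} and~\ref{transversality}.
\end{proof}

\section{Proof of the Crossing Lemma}\label{proofcrossing}

We use Sard's theorem in this form: the critical values of a $C^\infty$ real function on a finite dimensional, second countable manifold have measure zero. Throughout this section, a subscript $\lambda$ on $g$ or $G$ denotes differentiation with respect to $f$ in the direction $h$.

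\begin{proof}[Proof of Lemma~\ref{crossing}]
\emph{Step 1. Reduction to the kernel.} After linear changes of coordinates, write $z-z_0=(w,y)$ and $\Phi=(F,G)$ in $\R^{N-\nu}\times\R^\nu$, so that
\[
A_0=\begin{pmatrix}F_w&F_y\\ G_w&G_y\end{pmatrix}=\begin{pmatrix}I&0\\0&0\end{pmatrix}.
\]
Hypothesis b) says that the $\nu\times\nu$ matrix $G_{\lambda y}$ is invertible at $(f_0,z_0)$. Near this point, solve $F=0$ for $w=w(f,y)$ and put
\[
g(f,y)=G(f,w(f,y),y),\qquad\text{so that}\qquad g_y=G_y-G_wF_w^{-1}F_y .
\]
The zeros of $\Phi$ correspond to the zeros of $g$, and there $\dim\ker\partial_z\Phi=\dim\ker g_y$. In particular, this dimension is $\nu$ exactly when $g_y=0$.

By a), $w$ and $g$ vanish at $(f_0+\lambda h,0)$ for all small $\lambda$. Along this line $G_w$ and $F_y$ are $O(\lambda)$, so $g_y=G_y+O(\lambda^2)$. Thus, at $(f_0,0)$,
\begin{equation}\label{jet}
g_{\lambda\lambda}=0\qquad\text{and}\qquad g_{\lambda y}\text{ is invertible.}
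\end{equation}

\emph{Step 2. An immersion.} Consider the map
\[
\Psi_f(\lambda,y)=(g_\lambda,g_y)(f+\lambda h,y)\in\R^\nu\times\R^{\nu\times\nu}.
\]
By~\eqref{jet}, the differential of $\Psi_{f_0}$ at $(0,0)$ is
\[
(\mu,\eta)\longmapsto(g_{\lambda y}\,\eta,\ \mu\,g_{\lambda y}+g_{yy}\,\eta).
\]
It is injective: if the image vanishes, the first component gives $\eta=0$, and then the second gives $\mu=0$. Injectivity is an open condition. So there are an open neighborhood $\U$ of $f_0$ and a closed ball $K$ around $0\in\R^\nu$ such that $\Psi_f$ is an immersion at $(\lambda,y)$ whenever $f+\lambda h\in\U$ and $y\in K$.

\emph{Step 3. Sard's theorem on lines.} The set
\[
\mathcal B=\{f\in\U\mid g(f,y)=0\text{ and }g_y(f,y)=0\text{ for some }y\in K\}
\]
is closed in $\U$, because $K$ is compact. To finish, we show that it has empty interior. Fix $f\in\U$ and regard $g(f+\lambda h,y)$ as a function of $(\lambda,y)$. The points with $f+\lambda h\in\U$, $y\in K$, $g=0$ and $g_y=0$ are of two kinds.

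Those where $g_\lambda=0$ are zeros of $\Psi_f$. By Step 2 they are isolated, so there are at most countably many.

At each of the others, some component $g^i$ has $g^i_\lambda\neq0$. The point then lies on the smooth hypersurface $\{g^i=0,\ g^i_\lambda\ne0\}$. Since $g^i_y=0$ there, it is a critical point of the restriction of the function $\lambda$ to this hypersurface. By Sard's theorem, these points account for a set of values of $\lambda$ of measure zero.

Therefore $f+\lambda h\notin\mathcal B$ for almost every $\lambda$, and $f$ is not an interior point of $\mathcal B$. So $\mathcal B$ is nowhere dense, and by Step 1 it contains the projection in the statement when $\mathcal N$ is small enough.
\end{proof}

\end{document}
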